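\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\EB}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathbf d_1}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Almost sure turnpike with a common noise]{Almost sure turnpike and exponential convergence of the master equation for mean field games with a common noise}
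\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mean field games with a common noise over a long horizon, on the torus or on the whole space with a confining drift. The Hamiltonian is uniformly convex, and the couplings are Lipschitz continuous and monotone up to a small error. We prove an almost sure exponential turnpike estimate, with a square integrable random constant, and the convergence of the value to the ergodic corrector at an exponential rate. For monotone games on the torus with a quadratic Hamiltonian, we show that the initial condition is forgotten at a rate at least equal to the mean spectral gap of the stationary random measure, and that this bound can be attained. Finally we give a smooth monotone example in which the random constant cannot be replaced by a deterministic one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

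In a mean field game (MFG) with a common noise, each player controls a state
\begin{equation}\label{sde}
dX_t=(b(X_t)+\alpha_t)\,dt+\sqrt2\,dB_t+\sqrt{2\sigma}\,dW_t .
\end{equation}
The Brownian motion $B$ is private, while $W$ is shared by the whole population. The player pays $L(X_t,\alpha_t)+f(X_t,m_t)$ per unit of time and $g(X_T,m_T)$ at the horizon $T$, where $m_t$ is the distribution of the population given $W$. With $H(x,p)=\sup_\alpha\{-\alpha\cdot p-L(x,\alpha)\}$, the equilibria are described by
\begin{equation}\label{mfg}
\left\{\begin{aligned}
du_t&=\big(-(1+\sigma)\Delta u_t-b\cdot Du_t+H(x,Du_t)-f(x,m_t)-2\sigma\dive v_t\big)dt+\sqrt{2\sigma}\,v_t\cdot dW_t,\\
dm_t&=\big((1+\sigma)\Delta m_t-\dive(m_t(b-D_pH(x,Du_t)))\big)dt-\sqrt{2\sigma}\,Dm_t\cdot dW_t,
\end{aligned}\right.
\end{equation}
with $m_0$ given and $u_T=g(\cdot,m_T)$. The value $U^T(x,m_0):=u_0(x)$ is deterministic. For smooth data on the torus it is the solution of the master equation \cite{CDLL}.

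When $\sigma=0$, the behavior for large $T$ is well understood. Under the monotonicity condition of Lasry and Lions \cite{LL}, the exponential turnpike property on the torus is due to \cite{CLLP}, and the convergence of $U^T-\bar\lambda T$, for a suitable constant $\bar\lambda$, to \cite{CP}. Mildly non-monotone local couplings are treated in \cite{CiPo}. On the whole space, turnpike estimates are known for small interactions \cite{CCDE}, for monotone games with a fractional diffusion \cite{EJP}, and under displacement monotonicity \cite{CiMe}. Exponential rates for the value are obtained in the last setting in \cite{CiMe}, and in \cite{CoZi} for $N$ players.

Much less is known when $\sigma>0$. Linear-quadratic control problems are studied in \cite{BJ}. The closest work to ours is by Cardaliaguet, Maillet and Yan \cite{CMY}, who take the torus, $b=0$, $H=|p|^2/2$, and smooth monotone couplings. They construct a stationary solution $(\bar u,\bar\mu)$ and prove that
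\[
\E\big[\dd(m_t,\bar\mu_t)+\|Du_t-D\bar u_t\|_{L^2}\big]\le C(e^{-\omega t}+e^{-\omega(T-t)})
\]
for some non-explicit $\omega>0$. They also show, by compactness and without a rate, that $U^T-\bar\lambda T$ converges to a corrector $\chi$ (see \cite[Theorems 3.9 and 7.1]{CMY}). They expect general Hamiltonians to behave in the same way, and they leave open the case of the whole space and of slightly non-monotone couplings.

\medskip
Our first result (Theorem \ref{thm.main}) covers these cases and strengthens both conclusions. The state space is $\T^d$, or $\R^d$ with a drift that is dissipative at large distances. The Hamiltonian is uniformly convex. The couplings are only Lipschitz continuous, and satisfy
\[
\int (f(x,m)-f(x,m'))\,d(m-m')(x)\ge-\ep\,\dd(m,m')^2
\]
with $\ep$ small, and likewise for $g$. This allows a large monotone interaction plus a small arbitrary one. We show that \eqref{mfg} is well posed and that, almost surely,
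\begin{equation}\label{intro1}
\dd(m_t,\bar\mu_t)+\|Du_t-D\bar u_t\|_\infty\le Z\,(e^{-\omega t}+e^{-\omega(T-t)})\qquad\forall t\in[0,T],
\end{equation}
where $\E[Z^2]$ is bounded independently of $T$. Moreover
\begin{equation}\label{intro2}
|U^T(x,m)-\bar\lambda T-\chi(x,m)|\le C_{x,m}\,e^{-\omega T}.
\end{equation}
Neither $\omega$ nor the admissible size of $\ep$ depends on $\sigma$. On the torus, no constant depends on $\sigma$, $x$ or $m$. We have not found \eqref{intro2} in the literature for Lasry--Lions monotone games, even when $\sigma=0$.

Two questions then arise: what is the true rate in \eqref{intro1}, and can $Z$ be taken deterministic? We address both in the setting of \cite{CMY}. Theorem \ref{thm.rate} shows that $e^{-\omega t}$ can be replaced almost surely by $e^{-\Lambda' t}$ for every
\[
\Lambda'<\Lambda:=\E[\lambda_1(\bar\mu_0)],
\]
where $\lambda_1(\mu)$ is the spectral gap of $\mu$. This bound cannot be improved in general. Theorem \ref{thm.counter} answers the second question in the negative. For a smooth monotone coupling on the circle and a small $\sigma>0$, there are two equilibria which, for every $t$, are still a fixed distance apart at time $t$ with positive probability.

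\medskip
The proofs rest on one stability estimate (Proposition \ref{prop.stab}). We freeze the path of $W$ and couple the private noises by reflection, as in \cite{Eb,Con,CCDE}. The common noise cancels in the difference of the two states, so the decay estimates for the forward and the backward equation hold path by path, with deterministic constants. We then insert them in the duality identity of \cite{LL}, with an exponential weight in time. No lower bound on the density is needed, which is why the whole space can be reached, and neither is a linearized system. Existence follows by the continuation method of \cite{PW}. The rate $\Lambda$ comes from a nonlinear and stochastic version of a Lyapunov functional that Cirant and De Bernardi \cite{CiDB} use near a deterministic stationary state.

We do not determine the largest admissible $\ep$, nor the best exponent for the terminal layer. As in \cite{CMY}, the corrector solves the ergodic master equation in a weak sense only.

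\medskip
\emph{Organization of the paper.} Section \ref{sec.not} contains the assumptions. Section \ref{sec.time} deals with stability and well-posedness, and Section \ref{sec.long} with the long-time behavior. The rate $\Lambda$ and the counterexample are the subject of Sections \ref{sec.rate} and \ref{sec.counter}. The linear estimates are gathered in the appendix.

\section{Notation and assumptions}\label{sec.not}

Let $W$ be the canonical two-sided $d$-dimensional Brownian motion, and let $\mathcal F_t$ be generated by its increments before time $t$. We compute $\E_t=\E[\,\cdot\,|\mathcal F_t]$ by integrating out the increments after $t$. This version is defined for all $t$ at once, and $t\mapsto\E_t[Y]$ is a.s.\ continuous. The norm of $L^2(\Omega)$ is $\|\cdot\|_2$. A process $Y$ is \emph{stationary} if $Y_t(W)=Y_0(W_{t+\cdot}-W_t)$ a.s.\ for every $t$. Recall that these shifts are ergodic.

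The state space $\X$ is $\T^d=\R^d/\mathbb Z^d$ or $\R^d$. We write $\cP$ for the set of probability measures on $\X$ with a finite first moment, $\dd$ for the $1$-Wasserstein distance, $M(m)=\dd(m,\delta_0)$ and $\lb\phi,m\rb=\int\phi\,dm$. The Lipschitz constant of $\phi$ is $[\phi]$. The space $\cC$ of Lipschitz functions of class $C^1$ is normed by $\|\phi\|=|\phi(0)|+[\phi]$. We abbreviate $f(\cdot,m)$ to $f(m)$.

\medskip
\noindent\textbf{Standing assumptions.} We fix $\sigma\ge0$, $K\ge1$ and $\ep\ge0$. We also fix $q\in[0,2)$ if $\X=\T^d$, and $q\in[0,1)$ if $\X=\R^d$.
\begin{itemize}
\item[\textbf{(Hb)}] $b$ is $C^1$ and $|b(0)|+[b]\le K$. If $\X=\R^d$, then also
\[(b(x)-b(y))\cdot(x-y)\le K|x-y|-K^{-1}|x-y|^2.\]
\item[\textbf{(HH)}] $H$ is $C^2$, $H(x,0)=0$, $|D_pH(x,0)|\le K$, $K^{-1}I\le D^2_{pp}H\le KI$, and $|D_xH|\le K(1+|p|)^q$.
\item[\textbf{(Hf)}] $f:\cP\to\cC$ satisfies $[f(m)]\le K$ and $\|f(m)-f(m')\|\le K\dd(m,m')$. So does $g$.
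\item[\textbf{(Hm)}] $\lb f(m)-f(m'),m-m'\rb\ge-\ep\,\dd(m,m')^2$. The same holds for $g$.
\end{itemize}
The condition $H(x,0)=0$ is a normalization, as $H(\cdot,0)$ can be moved into $f$. The assumptions of \cite{CMY} imply ours with $\ep=0$.

\medskip
We solve \eqref{sde} for each fixed path of $W$, on an auxiliary space that carries $B$ and whose expectation is $\EB$. A \emph{controlled path} from $(s,x)$ is such a solution $(X,\alpha)$ with $X_s=x$ and $\alpha$ bounded and progressively measurable, where $(X_r,\alpha_r)$ does not depend on the increments of $W$ after $r$. If $a$ is a bounded progressively measurable vector field, the feedback $\alpha_r=a_r(X_r)$ defines a unique controlled path \cite{Ver}. We then set
\[
P^a_{s,t}\phi(x)=\EB[\phi(X_t)],\qquad \lb\phi,mP^a_{s,t}\rb=\lb P^a_{s,t}\phi,m\rb,\qquad P=P^0 .
\]
The random operator $P^a_{s,t}$ is $\mathcal F_t$-measurable.

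\section{The time dependent problem}\label{sec.time}

\subsection{Solutions of the Hamilton--Jacobi equation and of the MFG system}

We use the mild form of \eqref{mfg}, in which $v$ does not appear. A pair $(F,G)$ is \emph{admissible} on $[t_0,T]$ if $F$ is a progressively measurable $\cC$-valued process, $G\in\cC$ is $\mathcal F_T$-measurable, $[F_t]$ and $[G]$ are bounded, and $|G(0)|+\int|F_t(0)|dt$ is integrable.

\begin{defn}
A progressively measurable $\cC$-valued process $u$ solves the Hamilton--Jacobi (HJ) equation with admissible data $(F,G)$ if $[u_t]$ is bounded by a deterministic constant and, a.s.\ for all $t$,
\begin{equation}\label{hj}
u_t=\E_t\Big[P_{t,T}G+\int_t^TP_{t,s}\big(F_s-H(\cdot,Du_s)\big)ds\Big].
\end{equation}
Let $m_{t_0}$ be $\mathcal F_{t_0}$-measurable with $M(m_{t_0})\in L^2$. The pair $(u,m)$ solves the system \emph{with costs} $(F,G)$ if, in addition,
\[
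m_t=m_{t_0}P^a_{t_0,t},\qquad a=-D_pH(\cdot,Du).
\]
It is a \emph{solution of the MFG system} if $F_t=f(m_t)$. On an unbounded time interval we require this on every compact subinterval, with one bound for $[u_t]$.
\end{defn}

In the setting of \cite{CMY}, \eqref{hj} is Duhamel's formula in the frame that moves with $\sqrt{2\sigma}W$ (see \cite[Lemma 4.3.2]{CDLL}). Classical solutions are therefore solutions in our sense. In general, Lemma \ref{lem.verif} and the convexity of $H$ give, for $t\le\tau\le T$ and every controlled path from $(t,x)$,
\begin{equation}\label{dpp}
u_t(x)\le\E_t\EB\Big[u_\tau(X_\tau)+\int_t^\tau\big(L(X_s,\alpha_s)+F_s(X_s)\big)ds\Big],
\end{equation}
with equality for the feedback $a$. Thus solutions of the MFG system are equilibria of the game.

\begin{thm}\label{thm.wp}
There is $\ep_0>0$, depending only on $K,q,d$, such that if $\ep\le\ep_0$, then for all $t_0<T$ and $m_{t_0}$ the MFG system has a unique solution with $u_T=g(m_T)$.
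\end{thm}

We first treat the HJ equation alone.

\begin{lem}\label{lem.hj}
There is $R=R(K,q,d)$ such that, if $[F_t],[G]\le K$, then \eqref{hj} has a unique solution and $[u_t]\le R$. The same bound holds for solutions on $[t_0,\infty)$ with $[F_t]\le K$. If $H$ does not depend on $x$, then for any admissible data
\begin{equation}\label{lipF}
[u_t]\le C\,\E_t\Big[e^{-\gamma(T-t)}[G]+\int_t^Te^{-\gamma(s-t)}[F_s]\,ds\Big],
\end{equation}
where $C,\gamma>0$ depend only on $d$ and on the constant in \textup{(Hb)}.
\end{lem}

\begin{proof}
By \eqref{smooth} and \eqref{graddecay}, the gradient of the right-hand side of \eqref{hj} is a contraction in $Du$ on a ball of bounded fields, provided the time interval is short in terms of $[G]$ and $K$. So it is enough to bound $\Gamma:=\esssup\sup_t[u_t]$ a priori. By (HH),
\[
C^{-1}|\alpha|^2-C\le L\le C(1+|\alpha|^2),\qquad |D_\alpha L|\le C(1+|\alpha|),\qquad |D_xL|\le C(1+|\alpha|)^q .
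\]
Let $(X,\alpha)$ be the optimal path from $(t,x)$. Note that $|\alpha|\le C(1+\Gamma)$.

Let $Y$ start from $(t,y)$, with the same control and with the reflected private noise. Lemma \ref{lem.coupling}, with $A=0$, gives $\EB|X_s-Y_s|\le Ce^{-\gamma(s-t)}|x-y|$. Using $Y$ in \eqref{dpp}, we obtain \eqref{lipF} when $D_xL=0$, and in general
\[
[u_t]\le C(1+\Gamma)^q+Ce^{-\gamma(T-t)}[G].
\]
This bounds $\Gamma$ when $q<1$. On a half-line we first let $T\to\infty$.

On the torus, let $\tau=(t+1)\wedge T$. The oscillation of $u_\tau$ is at most $C\Gamma$, so comparison with the zero control yields $\E_t\EB\int_t^\tau|\alpha_s|^2ds\le C(1+\Gamma)$. The path $Y_s=X_s+(1-s+t)(y-x)$ starts from $y$, and its control differs from $\alpha$ by at most $C|x-y|$. Either $Y_\tau=X_\tau$, or $\tau=T$ and $[u_\tau]\le K$. Hence \eqref{dpp} and H\"older's inequality give
\[
[u_t]\le C\Big(1+\E_t\EB\int_t^\tau(|\alpha_s|+|\alpha_s|^q)ds\Big)\le C(1+\Gamma)^{\max(q,1)/2}.
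\]
This bounds $\Gamma$ since $q<2$.
\end{proof}

\subsection{A weighted stability estimate}

For two pairs $(u^i,m^i)$, $i=1,2$, we always write
\[
w=u^1-u^2,\qquad \rho=m^1-m^2,\qquad r_t=\dd(m^1_t,m^2_t).
\]

\begin{prop}\label{prop.stab}
There are $\ep_0,\omega,C>0$, depending only on $K,q,d$, with the following property. Let $\ep\le\ep_0$ and $\vartheta,\vartheta'\in[0,1]$. Let $(u^i,m^i)$ solve the system on $[t_0,T]$ with costs $(\vartheta f(m^i_t)+F^i_t,\ \vartheta'g(m^i_T)+G^i)$, and assume that $[u^i_t]\le R$. Set $F=F^1-F^2$ and $G=G^1-G^2$. Then, for every deterministic Lipschitz weight $\pi>0$ with $|\pi'|\le\omega\pi$,
\begin{equation}\label{stab}
\E\Big[\sup_{t_0\le t\le T}\pi_t^2\big(r_t^2+[w_t]^2\big)\Big]\le C\,\E\Big[\pi_{t_0}^2r_{t_0}^2+\pi_T^2[G]^2+\int_{t_0}^T\pi_t^2[F_t]^2dt\Big].
\end{equation}
\end{prop}

With $\vartheta'=0$, this applies to any two solutions of the MFG system whose gradients are bounded by $R$, and then $[G]\le2R$.

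\begin{proof}
Let $a^i=-D_pH(\cdot,Du^i)$ and $\bar a=-\int_0^1D_pH(\cdot,Du^2+sDw)\,ds$. These fields are bounded by $A=K(1+R)$. Let $\gamma$ be the corresponding rate in Lemma \ref{lem.coupling}. We take $\omega\le\gamma/2$, and the constants $C$ below depend neither on $\omega$ nor on $\ep$. Set
\[
k_t=\vartheta(f(m^1_t)-f(m^2_t))+F_t,\qquad \beta_t^2=\lb|Dw_t|^2,m^1_t+m^2_t\rb .
\]
Let $\mathcal E^2$ be the expectation on the right-hand side of \eqref{stab}, and let
\[
\mathcal D^2=\E\int_{t_0}^T\pi_t^2\beta_t^2dt<\infty,\qquad \mathbf N(y)^2=\E\Big[\sup_t\pi_t^2y_t^2+\int_{t_0}^T\pi_t^2y_t^2dt\Big].
\]

\textbf{Step 1: the forward equation.} Since $|a^1-a^2|\le K|Dw|$, estimate \eqref{forward} gives
\[
r_t\le Ce^{-\gamma(t-t_0)}r_{t_0}+C\int_{t_0}^te^{-\gamma(t-s)}\beta_s\,ds .
\]
Multiply by $\pi_t$ and use $\pi_t\le e^{\gamma|t-s|/2}\pi_s$. Young's convolution inequality yields $\mathbf N(r)\le C(\mathcal E+\mathcal D)$.

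\textbf{Step 2: the backward equation.} We have $H(\cdot,Du^1)-H(\cdot,Du^2)=-\bar a\cdot Dw$. Lemma \ref{lem.verif}, with the feedback $\bar a$, then gives for $t\le\tau\le T$
\begin{equation}\label{backward}
w_t=\E_t\Big[P^{\bar a}_{t,\tau}w_\tau+\int_t^\tau P^{\bar a}_{t,s}k_s\,ds\Big].
\end{equation}
By \eqref{graddecay} and (Hf), $\pi_t[w_t]\le C\,\E_t[\pi_tY_t]$, where
\[
\pi_tY_t=e^{-\gamma(T-t)/2}\pi_T(r_T+[G])+\int_t^Te^{-\gamma(s-t)/2}\pi_s(r_s+[F_s])\,ds .
\]
Young's inequality gives $\mathbf N(Y)\le C(\mathbf N(r)+\mathcal E)$. We use Doob's inequality for the supremum and Jensen's inequality for the integral to conclude that $\mathbf N([w])\le C(\mathcal E+\mathcal D)$.

\textbf{Step 3: duality.} Apply Lemma \ref{lem.verif} to $w$ with the feedback $a^i$, integrate against $m^i_t$, and subtract the two identities. This gives
\begin{equation}\label{duality}
\lb w_t,\rho_t\rb=\E_t\Big[\lb w_\tau,\rho_\tau\rb+\int_t^\tau\big(\lb k_s,\rho_s\rb+\mathcal B_s\big)ds\Big],
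\end{equation}
where
\[
\mathcal B=\sum_{i\ne j}\big\lb H(\cdot,Du^j)-H(\cdot,Du^i)-D_pH(\cdot,Du^i)\cdot(Du^j-Du^i),\,m^i\big\rb\ge\frac{\beta^2}{2K}.
\]
So $\varphi(t)=\E\lb w_t,\rho_t\rb$ is absolutely continuous and $|\varphi(t)|\le\E\big[[w_t]r_t\big]$. By (Hm),
\[
-\varphi'\ge\E\Big[\frac{\beta^2}{2K}-\ep r^2-[F]r\Big],\qquad -\varphi(T)\le\E\big[\ep r_T^2+[G]r_T\big].
\]
Integrating $-(\pi^2\varphi)'$ over $[t_0,T]$ and using Steps 1 and 2, we get
\begin{align*}
\frac{\mathcal D^2}{2K}&\le\mathcal E\,\mathbf N([w])+2\mathcal E\,\mathbf N(r)+2\ep\,\mathbf N(r)^2+2\omega\,\mathbf N(r)\mathbf N([w])\\
&\le C\mathcal E(\mathcal E+\mathcal D)+C(\ep+\omega)(\mathcal E+\mathcal D)^2 .
\end{align*}
If $\ep_0$ and $\omega$ are small, then $\mathcal D\le C\mathcal E$. Steps 1 and 2 now give \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.wp}]
By Lemma \ref{lem.hj} and \eqref{stab}, two solutions have the same $(Du,m)$. They then have the same $u$ by \eqref{hj}.

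Call $\vartheta\in[0,1]$ \emph{solvable} if the system with costs $(\vartheta f(m_t)+F_t,\vartheta g(m_T)+G)$ has a solution for all admissible $(F,G)$ with $[F_t],[G]\le(1-\vartheta)K$. Such a solution satisfies $[u_t]\le R$, and it is unique as above. The value $0$ is solvable by Lemma \ref{lem.hj}.

Suppose that $\vartheta$ is solvable. Let $\eta\le1-\vartheta$ and $[F_t],[G]\le(1-\vartheta-\eta)K$. Consider the complete space of adapted continuous flows $n$ with $\|\sup_tM(n_t)\|_2<\infty$, with the distance $\|\sup_t\dd(n_t,n'_t)\|_2$. To $n$ we associate the flow that solves the $\vartheta$-system with the inputs $(F+\eta f(n),G+\eta g(n_T))$. By \eqref{moments} it lies in the same space. By \eqref{stab} with $\pi=1$, this map has Lipschitz constant at most $C\eta(1+T-t_0)^{1/2}$. Thus $\vartheta+\eta$ is solvable for all $\eta$ below a threshold that does not depend on $\vartheta$, and we reach $\vartheta=1$ in finitely many steps.
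\end{proof}

If $t_0=0$ and $m_0$ is deterministic, the construction uses only the increments of $W$ after time $0$. So $U^T(m_0):=u_0\in\cC$ is deterministic. Freezing $W$ up to time $t$ turns any solution with $u_T=g(m_T)$ into a solution on $[t,T]$ with a deterministic initial condition. By uniqueness,
\begin{equation}\label{flow}
u_t=U^{T-t}(m_t)\qquad\text{a.s., for all }t .
\end{equation}

\section{The ergodic master equation and the long-time behavior}\label{sec.long}

As in \cite[Definition 6.1]{CMY}, we define solutions of the ergodic master equation through their characteristics. We do not require them to be monotone.

\begin{defn}
A \emph{corrector} is a pair $(\lambda,\chi)$, where $\lambda\in\R$ and $\chi:\cP\to\cC$ is Lipschitz with $\sup_m[\chi(m)]<\infty$, such that the following holds. From every $m_0\in\cP$ there starts a flow $m$ for which $(\chi(m_t)-\lambda t,m_t)$ solves the MFG system on $[0,\infty)$.
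\end{defn}

\begin{thm}\label{thm.main}
There are $\ep_0,\omega>0$, depending only on $K,q,d$, such that the following holds when $\ep\le\ep_0$. The constant $C$ depends only on $K,q,d$ and, if $\X=\R^d$, on $\sigma$.
\begin{enumerate}
\item[(i)] There is a corrector $(\bar\lambda,\chi)$ such that
\begin{equation}\label{cvU}
\|U^T(m)-\bar\lambda T-\chi(m)\|\le C(1+M(m))\,e^{-\omega T}\qquad\forall T>0,\ m\in\cP .
\end{equation}
Every corrector is of the form $(\bar\lambda,\chi+c)$ with $c\in\R$.
\item[(ii)] There is a stationary process $\bar\mu$ with $\|M(\bar\mu_0)\|_2\le C$ such that, with $\bar u_t=\chi(\bar\mu_t)$, the pair $(\bar u_t-\bar\lambda t,\bar\mu_t)$ solves the MFG system on $\R$.
\item[(iii)] Let $(u,m)$ be a solution on $[0,T]$ with $[u_T]\le K$. There is a random variable $Z$ with $\|Z\|_2\le C(1+\|M(m_0)\|_2)$ such that, a.s.\ for all $t\in[0,T]$,
\begin{equation}\label{turnpike}
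\dd(m_t,\bar\mu_t)+\|Du_t-D\bar u_t\|_\infty\le Z\,(e^{-\omega t}+e^{-\omega(T-t)}).
\end{equation}
If $u_T=g(m_T)$, then also
\[
\|u_t-\bar\lambda(T-t)-\bar u_t\|\le C(1+Z+M(\bar\mu_t))(e^{-\omega t}+e^{-\omega(T-t)}).
\]
\end{enumerate}
\end{thm}

\begin{rmk}
On the torus the densities are bounded in every $C^\beta$, $\beta<1$, for $t\ge1$. By interpolation, \eqref{turnpike} then holds for $\|m_t-\bar\mu_t\|_{C^\beta}$ with a smaller exponent.

The smallness of $\ep$ cannot be dropped, whatever the value of $\sigma$. Take $\X=\T$, $b=0$, $H=p^2/2$ and $f(x,m)=-\kappa\int\cos2\pi(x-y)\,m(dy)$. For large $\kappa$, the deterministic ergodic system has a non-uniform solution \cite{CeCi}. Translated by $\sqrt{2\sigma}W_t$, it becomes a solution on $\R$ that stays at a fixed distance from the uniform one.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We take $\ep_0$ and $\omega$ from Proposition \ref{prop.stab}, and prove the theorem with the exponent $\omega/2$.

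\textbf{Step 1: $U^T$ is Lipschitz, uniformly in $T$.} Consider two solutions of the MFG system on $[0,\tau]$ with gradients bounded by $R$. We have $|P^{\bar a}_{0,s}\phi(0)-\phi(0)|\le[\phi]\,\EB|X_s|$, and $\|\EB|X_s|\|_2\le C$ by \eqref{moments}. So \eqref{backward}, (Hf) and the Cauchy--Schwarz inequality give
\begin{equation}\label{const}
|\E w_0(0)-\E w_\tau(0)|\le C\Big(\|[w_\tau]\|_2+\int_0^\tau\|r_s\|_2\,ds\Big).
\end{equation}
Now take the solutions with horizon $T$ and terminal cost $g$ that start from $m,m'\in\cP$. With $\pi_t=e^{\omega t}$, \eqref{stab} gives $\|r_t\|_2+\|[w_t]\|_2\le Ce^{-\omega t}\dd(m,m')$. Applying \eqref{const} with $\tau=T$ and $|w_T(0)|\le Kr_T$, we find
\begin{equation}\label{lipU}
\|U^T(m)-U^T(m')\|\le C\dd(m,m').
\end{equation}

\textbf{Step 2: the stationary measure.} Let $(u^n,m^n)$ be the solution on $[-n,n]$ that starts from $\delta_0$ and has terminal cost $g$. By \eqref{moments}, $\|M(m^n_t)\|_2\le C$. For $n'>n$, \eqref{stab} on $[-n,n]$ with $\pi_t=e^{-\omega|t|}$ gives
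\[
\E\Big[\sup_{|t|\le n}e^{-2\omega|t|}\dd(m^n_t,m^{n'}_t)^2\Big]\le Ce^{-2\omega n}.
\]
So $m^n$ converges to a process $\bar\mu$, locally uniformly in time and in $L^2$. The same comparison shows that the intervals $[-n+h,n+h]$ lead to the same limit. Hence $\bar\mu$ is stationary.

Let $(u,m)$ be any solution on $[0,T]$ with $[u_t]\le R$. We compare it with $(u^n,m^n)$, using $\pi_s=e^{-\omega|s-t|}$, and let $n\to\infty$. This gives
\begin{equation}\label{attract}
\|\dd(m_t,\bar\mu_t)\|_2\le C\big(e^{-\omega t}\|\dd(m_0,\bar\mu_0)\|_2+e^{-\omega(T-t)}\big).
\end{equation}

\textbf{Step 3: comparison of two horizons.} Let $(u^1,m^1)$ and $(u^2,m^2)$ have horizons $T+h$ and $T$, terminal cost $g$, and the same initial condition $m_0$, which may be random. With $\pi_t=e^{\omega(T-t)}$, \eqref{stab} gives
\begin{equation}\label{horizons}
\E\Big[\sup_{t\le T}e^{2\omega(T-t)}(r_t^2+[w_t]^2)\Big]\le C .
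\end{equation}
Fix $S\in[0,T]$ and let $\tau=T-S$. By \eqref{const}, $|\E w_0(0)-\E w_\tau(0)|\le Ce^{-\omega S}$. By \eqref{flow},
\[
w_\tau(0)=U^{S+h}(0,m^1_\tau)-U^S(0,m^2_\tau).
\]
We replace both measures by $\bar\mu_\tau$, using \eqref{lipU} and \eqref{attract}. Set $e(S)=\E[U^S(0,\bar\mu_0)]$ and $\Delta_h(S)=e(S+h)-e(S)$. Since $\bar\mu$ is stationary, we obtain, uniformly in $h\ge0$,
\begin{equation}\label{key}
\big|\E\big[U^{T+h}(0,m_0)-U^T(0,m_0)\big]-\Delta_h(S)\big|\le C\big(e^{-\omega S}+e^{-\omega(T-S)}\|\dd(m_0,\bar\mu_0)\|_2\big).
\end{equation}

First take $m_0=\bar\mu_0$. Then $|\Delta_h(T)-\Delta_h(S)|\le Ce^{-\omega S}$ for $T\ge S$. So $\Delta_h(S)$ has a limit $\Delta_h(\infty)$, and $|\Delta_h(S)-\Delta_h(\infty)|\le Ce^{-\omega S}$. The limit is additive in $h$. It is also locally bounded, because $e$ is locally bounded by \eqref{hj}. Therefore $\Delta_h(\infty)=\bar\lambda h$ for some $\bar\lambda\in\R$.

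Next take a deterministic $m_0=m$ and $S=T/2$. Estimates \eqref{key} and \eqref{horizons} give
\[
\|U^{T+h}(m)-U^T(m)-\bar\lambda h\|\le C(1+M(m))e^{-\omega T/2}\qquad\forall h\ge0 .
\]
Hence $U^T-\bar\lambda T$ has a limit $\chi$, and \eqref{cvU} holds. The map $\chi$ is Lipschitz by \eqref{lipU}, and $[\chi(m)]\le R$.

\textbf{Step 4: $\chi$ is a corrector.} Let $(u^T,m^T)$ be the solution with horizon $T$ and terminal cost $g$ that starts from $m_0$. By \eqref{horizons}, $m^T$ converges to a flow $m^\infty$. By \eqref{flow} and \eqref{cvU}, $u^T_t-\bar\lambda T$ converges in $\cC$ to $u^\infty_t:=\chi(m^\infty_t)-\bar\lambda t$. Both convergences are locally uniform in time and hold in $L^2$. We pass to the limit directly in \eqref{hj}, and by \eqref{forward} in the forward equation. So $(u^\infty,m^\infty)$ is a solution on $[0,\infty)$. The same argument applied to $(u^n-\bar\lambda n,m^n)$ proves (ii).

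\textbf{Step 5: turnpike and uniqueness.} We apply \eqref{stab} to $(u,m)$ and to the solution in (ii), with $\pi_t=e^{\omega\min(t,T-t)}$. This gives \eqref{turnpike} with $Z=\sup_t\pi_t(r_t+[w_t])$. The last claim in (iii) follows from \eqref{flow}, \eqref{cvU} and the Lipschitz continuity of $\chi$.

Two solutions on $[0,\infty)$ have gradients bounded by $R$, by Lemma \ref{lem.hj}. We use \eqref{stab} with $\pi_t=e^{\omega(S-|t-S|)}$, and let $T\to\infty$ and then $S\to\infty$. This gives
\begin{equation}\label{halfline}
\E\Big[\sup_{t\ge0}e^{2\omega t}(r_t^2+[w_t]^2)\Big]\le C\,\E[r_0^2].
\end{equation}
Let $(\lambda',\chi')$ be another corrector. By \eqref{halfline}, the two solutions that start from a given $m_0$ have the same $(Du,m)$. Hence $c(m):=\chi'(m)-\chi(m)$ does not depend on $x$, and \eqref{backward} gives
\[
c(m_0)=\E[c(m^\infty_t)]-(\lambda'-\bar\lambda)t .
\]
By \eqref{attract}, $\E[c(m^\infty_t)]\to\E[c(\bar\mu_0)]$ as $t\to\infty$. Thus $\lambda'=\bar\lambda$ and $c$ is constant.
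\end{proof}

\section{The almost sure rate for the quadratic Hamiltonian}\label{sec.rate}

In this section $\X=\T^d$, $b=0$, $H=|p|^2/2$ and $\ep=0$. For a positive density $\mu$, let $\lambda_1(\mu)$ be the largest constant such that $\lambda_1(\mu)\operatorname{Var}_\mu(\phi)\le\int|D\phi|^2d\mu$ for all $\phi\in H^1$. We keep the notation $(u^T,m^T)$ and $(u^\infty,m^\infty)$ of Step 4 above.

\begin{thm}\label{thm.rate}
Let $\Lambda=\E[\lambda_1(\bar\mu_0)]$. For every $m_0\in\cP$, almost surely,
\begin{equation}\label{rate}
\limsup_{t\to\infty}\frac1t\log\big(\|m^\infty_t-\bar\mu_t\|_{L^1}+\|Du^\infty_t-D\bar u_t\|_\infty\big)\le-\Lambda .
\end{equation}
Consequently, for every $\Lambda'<\Lambda$, there are an a.s.\ finite random variable $Z'$, independent of the horizon, and random variables $Z_T$ with $\|Z_T\|_2\le C$, such that a.s.
\[
\dd(m^T_t,\bar\mu_t)+\|Du^T_t-D\bar u_t\|_\infty\le Z'e^{-\Lambda't}+Z_Te^{-\omega(T-t)}\qquad\forall t\in[0,T].
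\]
\end{thm}

Equality can hold in \eqref{rate} for every $\sigma$. If $f=0$, then $m^\infty$ is a translated heat flow, $\bar\mu=1$ and $\Lambda=4\pi^2$. Equality then holds as soon as $m_0$ has a nonzero Fourier coefficient of order one. If $\sigma=0$ and $f$ does not depend on $m$, then $m^\infty$ follows the reversible diffusion with invariant measure $\bar\mu$, and equality holds when $m_0$ is not orthogonal to its first nontrivial eigenspace.

\begin{proof}
Let $(u^1,m^1)=(u^\infty,m^\infty)$ and $(u^2_t,m^2_t)=(\bar u_t-\bar\lambda t,\bar\mu_t)$. All the quantities below are invariant under translations, so we compute in the frame that moves with $\sqrt{2\sigma}W$. There, path by path,
\[
\partial_tm^i=\Delta m^i+\dive(m^iDu^i),\qquad |Du^i|\le R .
\]
For $t\ge1$, the estimates of \cite{Ar} show that $C^{-1}\le m^i_t\le C$ and that $m^i_t$ is uniformly H\"older continuous. Moreover $m^i\in L^2_{\rm loc}(H^1)$ and $\partial_tm^i\in L^2_{\rm loc}(H^{-1})$, which justifies the chain rule below. Set
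\[
\mu=\tfrac12(m^1+m^2),\qquad \ell=\log(m^1/m^2),\qquad J=\lb\ell,\rho\rb,\qquad \Phi=\lb w,\rho\rb+J .
\]
The derivatives of $J$ with respect to $m^1$ and $m^2$ are $\ell+1-e^{-\ell}$ and $-\ell+1-e^{\ell}$. Since $\partial_tm^i=\dive(m^iD(u^i+\log m^i))$, we find
\[
\frac{dJ}{dt}=-2\int D(w+\ell)\cdot D\ell\,d\mu .
\]
In \eqref{duality} we now have $\mathcal B=\int|Dw|^2d\mu$. Adding the two identities, we see that $\Phi_t+\int_1^tI_s\,ds$ is a continuous martingale, where
\[
I=\int\big(|D(w+\ell)|^2+|D\ell|^2\big)d\mu+\lb f(m^1)-f(m^2),\rho\rb .
\]

The function $\rho/\mu=2\tanh(\ell/2)$ has zero mean for $\mu$, and its gradient is bounded by $|D\ell|$. Two applications of the Poincar\'e inequality give
\[
\Phi=\int(w+\ell)\frac\rho\mu\,d\mu\le\frac{\|D(w+\ell)\|_{L^2(\mu)}\|D\ell\|_{L^2(\mu)}}{\lambda_1(\mu)}\le\frac{I}{2\lambda_1(\mu)} .
\]
On the other hand, $U^T$ is monotone by \eqref{duality}, and so is its limit $\chi$. Hence $\lb w,\rho\rb\ge0$, and Pinsker's inequality gives $\Phi\ge J\ge\|\rho\|_{L^1}^2$. It follows that
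\[
\exp\Big(2\int_1^t\lambda_1(\mu_s)\,ds\Big)\Phi_t
\]
is a nonnegative local supermartingale. It is therefore a.s.\ bounded on $[1,\infty)$.

By \eqref{halfline}, $r_t\to0$ a.s. The uniform H\"older bound then gives $\mu_t/\bar\mu_t\to1$ uniformly in $x$, and so $\lambda_1(\mu_t)/\lambda_1(\bar\mu_t)\to1$. The process $\lambda_1(\bar\mu_t)$ is bounded and stationary. By the ergodic theorem, $t^{-1}\int_1^t\lambda_1(\mu_s)ds\to\Lambda$ a.s. This proves \eqref{rate} for $\|\rho_t\|_{L^1}$. The gradient term follows from $[w_t]\le Cr_t\le C\|\rho_t\|_{L^1}$. The last statement is obtained by combining \eqref{rate} with \eqref{horizons} for $h\to\infty$.
\end{proof}

\section{The constant in the turnpike estimate cannot be deterministic}\label{sec.counter}

Here $\X=\T$, $b=0$, $H=p^2/2$ and $g=0$, and a prime denotes the derivative in $x$.

\begin{thm}\label{thm.counter}
There is a smooth monotone coupling $f$ with the following property. For every small $\sigma>0$, there are two distinct initial conditions $m^1_0,m^2_0$ whose equilibria $m^{1,T},m^{2,T}$ satisfy
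\[
\liminf_{T\to\infty}\ \esssup\ \dd(m^{1,T}_t,m^{2,T}_t)\ge\dd(m^1_0,m^2_0)\qquad\forall t\ge0 .
\]
In particular, there is no $\omega>0$ for which \eqref{turnpike} holds with a deterministic constant independent of $T$.
\end{thm}

We follow the players along paths of the noise that are close to $\sqrt{2\sigma}W_t=-Nt$. Such a path drives a current around the circle. Under this current, adding a potential $\theta\phi$ can \emph{increase} the stationary mean of $\phi$. A monotone penalty on this mean then acts as a positive feedback and creates two stationary states.

\begin{proof}
Let
\begin{gather*}
\Psi(x)=6\cos2\pi x,\qquad \phi(x)=2\cos2\pi x+\tfrac12\cos4\pi x,\\
f(x,m)=-\Psi''(x)+\tfrac12\Psi'(x)^2+\phi(x)\,h(\lb\phi,m\rb).
\end{gather*}
The function $h$ is smooth and nondecreasing and vanishes on $(-\infty,\bar s]$. Both $\bar s$ and $h$ are chosen in Step 3. The coupling $f$ is smooth and monotone. We write $\chi_\sigma$ for the corrector and $\mathfrak m$ for the Lebesgue measure.

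\textbf{Step 1: the flow without interaction.} Let $Q_t$ be the semigroup generated by $\partial_{xx}-\Psi'\partial_x$. The function $Q_t\phi$ is even, and $\phi'=-4\pi\sin2\pi x\,(1+\cos2\pi x)$ is negative on $(0,1/2)$. By the strong maximum principle, $(Q_t\phi)'<0$ on $(0,1/2)$. Since also $\Psi'<0$ there,
\[
\frac d{dt}\lb\phi,\mathfrak mQ_t\rb=-2\int_0^{1/2}\Psi'(Q_t\phi)'dx<0\qquad\forall t\ge0,
\]
and $\lb\phi,\mathfrak m\rb=0$.

Let $\mathcal O=\{m:\dd(m,\mathfrak m)\le\delta\}$. Suppose that $\partial_tm=m''+(m(\Psi'+e_t))'$, with $m_0\in\mathcal O$ and $\|e\|_\infty\le\delta$. By \eqref{forward}, $\dd(m_t,\mathfrak mQ_t)\le C\delta$ for all $t$. Also $s_t=\lb\phi,m_t\rb$ satisfies $\dot s_t=\lb\phi''-(\Psi'+e_t)\phi',m_t\rb$. We can therefore fix $\delta,c\in(0,1)$ such that every such flow satisfies
\begin{equation}\label{robust}
-1/c\le\dot s_t\le-c\quad\text{on }[0,1],\qquad s_t\le-c\quad\text{on }[1,\infty).
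\end{equation}

\textbf{Step 2: stationary measures under a current.} Let $V\in C^0(\T)$ with $N+\int V>0$. The stationary probability density of $\partial_tm=m''+(m(V+N))'$ is
\[
\mathcal M(V)(x)=\text{const}\cdot\int_0^\infty\exp\Big(-Ny-\int_{x-y}^xV\Big)dy .
\]
It depends continuously on $V$. For $V=\Psi'+\theta\phi'$ and $N\to\infty$, a Taylor expansion in $y$ gives
\[
\mathcal M(V)=1-\frac VN+\frac{V'+V^2-\int V^2}{N^2}+O(N^{-3}).
\]
The remainder is uniform for $\theta\in[0,1]$, together with its derivative in $\theta$. Let $S(\theta)=\lb\phi,\mathcal M(\Psi'+\theta\phi')\rb$. Since $\int\phi=\int\phi V=0$,
\[
N^2\frac{dS}{d\theta}(0)=-\int\Psi''\phi^2-\int\phi'^2+O(N^{-1})=12\pi^2-10\pi^2+O(N^{-1}).
\]
We fix $N>1$ so large that $\frac{dS}{d\theta}(0)>0$, $S(0)>-c$ and $\dd(\mathcal M(\Psi'),\mathfrak m)<\delta$.

\textbf{Step 3: choice of $h$, and the corrector for $\sigma=0$.} For $m\in\cP$, let $(u_t,m_t)$ be the solution on $[0,\infty)$ with $\sigma=0$ that starts from $m$. Set
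\[
s_t=\lb\phi,m_t\rb,\qquad \Theta(m)=\int_0^\infty h(s_t)\,dt,\qquad w_t=u_t-\Psi .
\]
If $\Theta(m)\le1$, then \eqref{lipF} bounds $[u_t]$ independently of $h$. The function $\Psi$ solves the HJ equation with $h=0$. So \eqref{backward} with $\tau\to\infty$ and \eqref{graddecay} give
\begin{equation}\label{wrep}
w_t'=\int_t^\infty h(s_r)\,(P^{\bar a}_{t,r}\phi)'\,dr,\qquad [w_t]\le C_0\Theta(m).
\end{equation}
By \eqref{ito} and \eqref{smooth}, we also have $[P^{\bar a}_{0,t}\phi-\phi]\le C_0\sqrt t$ for $t\le1$. The constant $C_0$ does not depend on $h$ or $\bar s$.

We now choose the parameters, in the following order.
\begin{itemize}
\item Take $\theta_1\in(0,1)$ such that $C_0\theta_1\le\delta$, $S$ is strictly increasing on $[0,\theta_1]$, and $\dd(\mathcal M(\Psi'+\theta\phi'),\mathfrak m)<\delta$ on $[0,\theta_1]$. Set $\bar s=S(\theta_1/2)$, so that $\bar s>-c$.
\item Write $m(\theta,e)=\mathcal M(\Psi'+\theta\phi'+e)$. Take $\eta\in(0,1)$ such that, whenever $\|e\|_\infty\le\eta$, we have $m(\theta,e)\in\mathcal O$ for $\theta\in[0,\theta_1]$, and
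\begin{equation}\label{sides}
\lb\phi,m(\theta,e)\rb\le\bar s\ \text{ for }\theta\in[0,\theta_1/4],\qquad \lb\phi,m(\theta_1,e)\rb\ge\bar s+\eta .
\end{equation}
\item Take $\kappa>0$ with $2\kappa\le\min(\eta,c)$ and $C_0\sqrt{2\kappa/c}\le\eta/2$.
\item Take $h$ with $h(\bar s+\kappa)>\theta_1/(c\kappa)$.
\end{itemize}
We claim that, for $m\in\mathcal O$:
\begin{enumerate}
\item[(a)] if $\lb\phi,m\rb\le\bar s$, then $\Theta(m)=0$ and $\chi_0'(m)=\Psi'$;
\item[(b)] if $\Theta(m)\le\theta_1$, then $\lb\phi,m\rb<\bar s+\eta$ and $\|\chi_0'(m)-\Psi'-\Theta(m)\phi'\|_\infty\le\eta/2$.
\end{enumerate}
In case (a), \eqref{robust} shows that $\lb\phi,mQ_t\rb\le\bar s$ for all $t$. So $(\Psi,mQ_t)$ is a solution on $[0,\infty)$, and (a) follows from \eqref{halfline}.

In case (b), we have $[w_t]\le\delta$ by \eqref{wrep}, so \eqref{robust} applies. If $s_0\ge\bar s+2\kappa$, then $s_t\ge\bar s+\kappa$ on $[0,c\kappa]$, which would give $\Theta(m)>\theta_1$. Hence $s_0<\bar s+2\kappa$. By \eqref{robust} again, $h(s_t)=0$ for $t\ge2\kappa/c$. Now \eqref{wrep} gives
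\[
\|w_0'-\Theta(m)\phi'\|_\infty\le C_0\sqrt{2\kappa/c}\le\eta/2,
\]
which proves (b). By (a) and \eqref{halfline}, $\Theta$ is finite and Lipschitz continuous on $\cP$.

\textbf{Step 4: a small common noise.} Let $\xi_t=\sqrt{2\sigma}W_t$, and let $(u,m)$ be a solution on $[0,\infty)$ with parameter $\sigma$. Set $\tilde u_t=u_t(\cdot+\xi_t)$ and $\tilde m_t=(\mathrm{id}-\xi_t)_\sharp m_t$. This pair solves the system with parameter $0$ and running cost $f(\tilde m_t)+F_t$, where
\[
F_t=f(\cdot+\xi_t,m_t)-f(\tilde m_t),\qquad [F_t]\le C|\xi_t| .
\]
We apply \eqref{stab} with $\pi_t=e^{-\omega t}$ and let $T\to\infty$. This gives $\|\chi_\sigma'(m)-\chi_0'(m)\|_\infty\le C\sqrt\sigma$ for all $m$. From now on, $\sigma>0$ is so small that this bound is at most $\eta/2$.

\textbf{Step 5: two solutions of $m=\mathcal M(\chi_\sigma'(m))$.} Let $\mathcal K$ be the closed ball of radius $\eta$ in $C^0(\T)$. The set $\{\chi'_\sigma(m):m\in\cP\}$ is compact in $C^0(\T)$, because $\cP$ is compact and $\chi_\sigma$ is Lipschitz.

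By \eqref{sides} and (a), the map $e\mapsto\chi_\sigma'(m(0,e))-\Psi'$ sends $\mathcal K$ into itself. Schauder's theorem gives a fixed point $e$. The measure $m^1_0=m(0,e)$ satisfies $m^1_0=\mathcal M(\chi'_\sigma(m^1_0))$ and $\Theta(m^1_0)=0$.

Let $\Pi_1$ be the projection of $\R$ onto $[\theta_1/4,\theta_1]$, and let $\Pi_2$ be the pointwise truncation to $[-\eta,\eta]$. By Schauder's theorem, the map
\[
(\theta,e)\mapsto\Big(\Pi_1\big(2\theta-\Theta(m)\big),\ \Pi_2\big(\chi'_\sigma(m)-\Psi'-\theta\phi'\big)\Big),\qquad m=m(\theta,e),
\]
has a fixed point in $[\theta_1/4,\theta_1]\times\mathcal K$. We cannot have $\theta=\theta_1/4$, since then $\Theta(m)=0$ by \eqref{sides} and (a). We cannot have $\theta=\theta_1$, since then $\Theta(m)>\theta_1$ by \eqref{sides} and (b). So $\theta$ is interior and $\Theta(m)=\theta$. By (b) and Step 4, the truncation $\Pi_2$ is then inactive. Hence $m^2_0=m(\theta,e)$ satisfies $m^2_0=\mathcal M(\chi_\sigma'(m^2_0))$. It differs from $m^1_0$ because $\Theta(m^2_0)>0$.

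\textbf{Step 6: conclusion.} Let $m^i$ be the solution on $[0,\infty)$ that starts from $m^i_0$. Path by path, $\tilde m^i$ solves the Fokker--Planck equation with drift
\[
-\chi_\sigma'\big(x+\xi_t,(\mathrm{id}+\xi_t)_\sharp\tilde m^i_t\big).
\]
For the path $\xi_t=-Nt$, Step 5 shows that $m^i_t\equiv m^i_0$ solves this equation. The function $\chi'_\sigma$ is Lipschitz in $m$ and uniformly continuous in $x$. So \eqref{forward} and Gronwall's lemma show that $\dd(m^i_t,m^i_0)$ is as small as we like when $\sup_{s\le t}|\xi_s+Ns|$ is small enough. The latter event has positive probability. Therefore $\esssup\dd(m^1_t,m^2_t)\ge\dd(m^1_0,m^2_0)$. Finally, $m^{i,T}_t\to m^i_t$ in $L^2$ by \eqref{horizons}, and the theorem follows.
\end{proof}

\appendix
\section{Estimates for some linear equations}

We fix the path of $W$. Then $X-\sqrt{2\sigma}W$ is a nondegenerate diffusion whose drift is Lipschitz up to a bounded term, with bounds that do not depend on the path. We use three standard facts.

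First, by the Bismut--Elworthy--Li formula \cite{EL}, $P_{s,t}$ maps bounded functions into $\cC$, and
\begin{equation}\label{smooth}
[P_{s,t}\phi]\le C(t-s)^{-1/2}\|\phi\|_\infty\qquad\text{for }0<t-s\le1 .
\end{equation}

Second, $P^a_{r,t}\phi$ solves the backward Kolmogorov equation in $W^{1,2}_{p,\rm loc}$ for every $p<\infty$. The It\^o--Krylov formula \cite{Kr} gives, for every controlled path from $(s,x)$,
\begin{equation}\label{ito}
\EB[\phi(X_t)]=P^a_{s,t}\phi(x)+\int_s^t\EB\big[(\alpha_r-a_r(X_r))\cdot DP^a_{r,t}\phi(X_r)\big]dr .
\end{equation}
We use this for Lipschitz $\phi$ and, when $a=0$, for bounded $\phi$.

Third, if $|\alpha|\le A$, then It\^o's formula in both noises and (Hb) give
\begin{equation}\label{moments}
\sup_{t\ge s}\E_s\EB|X_t|^2\le C(1+|x|^2),\qquad \sup_{t\ge s}\|M(m_sP^a_{s,t})\|_2\le C(1+\|M(m_s)\|_2).
\end{equation}
The second bound, for $\|a\|_\infty\le A$, follows from the first by Minkowski's inequality. On a bounded time interval, Gronwall's lemma allows us to put the supremum inside the norm. These bounds are trivial on the torus.

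The next lemma is the reflection coupling estimate of \cite{Eb,Con}. We include the proof to show that the constants do not depend on $W$.

\begin{lem}\label{lem.coupling}
For $A\ge0$ there are $C,\gamma>0$, depending only on $A$, $d$ and the constant in \textup{(Hb)}, with the following properties. Let $X$ and $Y$ be controlled paths from $(s,x)$ and $(s,y)$. Assume that their controls differ by at most $2A$, that their private noises are coupled by reflection, and that they coincide after they meet. Then
\[
\EB|X_t-Y_t|\le Ce^{-\gamma(t-s)}|x-y| .
\]
If $\|a\|_\infty\le A$, then
\begin{equation}\label{graddecay}
[P^a_{s,t}\phi]\le Ce^{-\gamma(t-s)}[\phi].
\end{equation}
If $m^i_t=m^i_sP^{a^i}_{s,t}$, with $\|a^1\|_\infty\le A$ and $a^2$ bounded, then
\begin{equation}\label{forward}
\dd(m^1_t,m^2_t)\le Ce^{-\gamma(t-s)}\dd(m^1_s,m^2_s)+C\int_s^te^{-\gamma(t-r)}\lb|a^1_r-a^2_r|,m^2_r\rb\,dr .
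\end{equation}
\end{lem}

\begin{proof}
The path $Y$ is driven by $\int(I-2\mathbf e\mathbf e^\top)dB$, where $\mathbf e=(X-Y)/|X-Y|$. On the torus we lift both paths to $\R^d$. Whenever their distance reaches $\sqrt d$, we replace $Y$ by its integer translate closest to $X$, which decreases the distance. The common noise cancels in $X-Y$. So, until the meeting time, $\varrho=|X-Y|$ satisfies in both geometries
\[
d\varrho\le(A'-\varrho/K)\,dt+2\sqrt2\,\mathbf e\cdot dB,\qquad A'=2A+2K\sqrt d .
\]
Let $k=A'/2$, $\eta=ke^{-2kKA'}$ and $\psi(\varrho)=1-e^{-k\varrho}+\eta\varrho$. Then $\eta\varrho\le\psi\le(k+\eta)\varrho$, and
\[
4\psi''+(A'-\varrho/K)\psi'\le-kA'e^{-k\varrho}+\eta(A'-\varrho/K)\le-\frac{\eta\varrho}{2K}\le-\gamma\psi .
\]
For the middle inequality, consider separately $\varrho\le2KA'$ and $\varrho\ge2KA'$. Thus $e^{\gamma t}\psi(\varrho_t)$ is a supermartingale, and the first claim follows.

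This proves \eqref{graddecay} when $a$ is Lipschitz in $x$. For a general $a$, let $a^n$ be its mollifications in $x$. By \eqref{ito},
\[
|P^a_{s,t}\phi(x)-P^{a^n}_{s,t}\phi(x)|\le C[\phi]\int_s^t\EB|a_r-a^n_r|(X_r)\,dr .
\]
The right-hand side tends to $0$ because $X_r$ has a density. So \eqref{graddecay} holds for $a$. Finally, \eqref{ito} gives
\[
\lb\phi,m^1_t-m^2_t\rb=\lb P^{a^1}_{s,t}\phi,m^1_s-m^2_s\rb+\int_s^t\lb(a^1_r-a^2_r)\cdot DP^{a^1}_{r,t}\phi,m^2_r\rb\,dr .
\]
Taking the supremum over $[\phi]\le1$ proves \eqref{forward}.
\end{proof}

\begin{lem}\label{lem.verif}
Let $z$ be a progressively measurable $\cC$-valued process with $[z_t]$ bounded, such that
\[
z_t=\E_t\Big[P_{t,T}z_T+\int_t^TP_{t,s}\zeta_s\,ds\Big].
\]
Assume that $\zeta$ is the sum of a bounded progressively measurable field and of a process $F$ with $(F,z_T)$ admissible. Then, for $t\le\tau\le T$ and every controlled path from $(t,x)$,
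\[
z_t(x)=\E_t\EB\Big[z_\tau(X_\tau)+\int_t^\tau\big(\zeta_s(X_s)-\alpha_s\cdot Dz_s(X_s)\big)ds\Big].
\]
\end{lem}

\begin{proof}
Let $y_r=P_{r,\tau}z_\tau+\int_r^\tau P_{r,s}\zeta_s\,ds$. The tower property and the relation $P_{r,\tau}P_{\tau,s}=P_{r,s}$ give $z_r=\E_r[y_r]$. By \eqref{smooth} and \eqref{graddecay}, $Dy$ is bounded, so $Dz_r=\E_r[Dy_r]$. We apply \eqref{ito} with $a=0$ to $z_\tau$ and to each $\zeta_s$, and use Fubini's theorem:
\[
\EB\Big[z_\tau(X_\tau)+\int_t^\tau\zeta_s(X_s)\,ds\Big]=y_t(x)+\int_t^\tau\EB[\alpha_r\cdot Dy_r(X_r)]\,dr .
\]
Now take $\E_t$. The pair $(X_r,\alpha_r)$ does not depend on the increments of $W$ after $r$, so $Dy_r$ can be replaced by $Dz_r$.
\end{proof}

\end{document}
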